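\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mms}{\mathrm{MMS}}
\newcommand{\risn}{\mathrm{RISN}}
\newcommand{\nrect}{\mathrm{NRect}}
\newcommand{\nfat}{\mathrm{NFat}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Linear Maximin Guarantees for\\ Land Division With Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to divide land among $n$ agents when every plot must be a rectangle and different plots must lie a prescribed distance apart. Elkind, Segal-Halevi, and Suksompong showed that each agent can be given her $1$-out-of-$k$ maximin share for some $k$ exponential in $n$, and asked whether a polynomial $k$ suffices. We prove that $k=7n-6$ suffices. This is optimal up to a constant factor, and we show that the leading constant cannot be brought below $4/3$. When the plots must be squares, or rectangles of any fixed bounded aspect ratio, we determine the leading constant exactly: the best possible $k$ is $(2+o(1))n$. This also answers asymptotically a question of the same authors on rainbow independent sets.
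\end{abstract}

\section{Introduction}

A plot of land is useful only if it has a sensible shape, and neighboring plots often need room between them for a road or a buffer zone. \citet{ESS23} introduced a model of fair division that captures both needs: each of $n$ agents receives an axis-aligned rectangle, and any two of these rectangles must be at distance at least $s$. They showed that in this model one cannot promise the agents any positive fraction of their proportional share, or even of their maximin share. They therefore turned to the ordinal relaxation of \citet{Budish11}. An agent's \emph{$1$-out-of-$k$ maximin share} is the value she can secure by marking $k$ separated plots and taking the worst of them. The question is how small $k$ can be, as a function of $n$, if all agents are to receive this value simultaneously.

For arbitrary rectangles in a rectangular land, Elkind et al.\ proved that $k=\lceil 17\cdot 2^{n-3}\rceil$ suffices, with the better values $3$, $14$, and $24$ for two, three, and four agents. They left open whether the dependence on $n$ can be made polynomial. For \emph{$r$-fat} rectangles, whose aspect ratio is at most $r$, they obtained $k=(2\lceil r\rceil+2)n-(3\lceil r\rceil+2)$, which is $4n-5$ for squares. This bound comes from a geometric quantity, the rainbow-independent-set number, whose determination they also posed as an open question. In both settings their lower bound for general $n$ was $n+1$. We are not aware of any later improvement of these bounds.

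\subsection{Our contribution}

Our main result replaces the exponential bound by a linear one: for arbitrary rectangles,
\[
k=7n-6
\]
suffices (Theorem~\ref{thm:rect}). This improves the earlier guarantee for every $n\ge4$. The allocation is found by a single diagonal sweep of the land.

Given a linear bound, one may hope that the lower bound $n+1$ is essentially the truth, as it is for two agents with squares or arbitrary rectangles. In Section~\ref{sec:impossibility} we show that it is not. Arbitrary rectangles require $k\ge\lfloor(4n-1)/3\rfloor$, and $r$-fat rectangles require $k\ge 2n-1$ for every $r\ge1$.

For fat rectangles, we match the new lower bound asymptotically. For every fixed $r$, both the optimal $k$ and the rainbow-independent-set number are
\[
(2+o(1))\,n
\]
(Theorem~\ref{thm:fat}). In particular, the leading constant does not depend on the aspect ratio. The error term comes from a Ramsey-type argument, so this upper bound improves on the earlier one only for large $n$. For arbitrary rectangles we do not determine the leading constant, which we place between $4/3$ and $7$.

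Both upper bounds are proved in Section~\ref{sec:approx}. In Section~\ref{sec:computing} we show that the sweep attains its guarantee up to an additive error $\eps$ in time polynomial in $n$ and $1/\eps$, without being given the maximin shares or partitions.

\section{Related Work}

\subsection{Fair division}

Separation constraints were first studied for a one-dimensional cake, where $k=n$ is achievable on an interval \citep{ESS22}. Ordinal maximin guarantees for cakes shaped like graphs were obtained by \citet{ESS21} and, recently, by \citet{BHS26}.

Our sweep is adapted from the staircase procedure of \citet{SNHA17}, who divide a quarter-plane into squares without separation. We take from them the ideas of anchoring pieces at the corners of a staircase, choosing the piece that ends first in the diagonal direction, and counting corners. What we add is the observation that, for rectangles, the diagonal order also bounds the value of the separating strips.

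\subsection{Rainbow independent sets}

\citet{ABKK23} asked how many independent sets of size $t$ force a rainbow independent set of size $t$ in various graph classes. \citet{KKK21} studied this question for segments. They also noted that for rectangles and $t=4$ no number of sets is enough, because of a cyclic configuration. Lemma~\ref{lem:pinwheel} is a version of their configuration for congruent squares; disjoint cyclic obstructions are likewise used for lower bounds on graphs by \citet{ESS21} and \citet{BHS26}. Our Lemma~\ref{lem:half} shows that size $t/2$ can always be forced.

The proof for fat rectangles uses three further known tools: the orderings behind the sequence-pair representation of packings \citep{MFNK96}, the device of randomly enlarging a smallest crowded square, familiar from geometric separator theorems \citep{SW98,Chan03}, and exponential weights \citep{AHK12}.

\section{Preliminaries}

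We use the model of \citet{ESS23}. The \emph{land} is a compact connected set $L\subseteq\mathbb R^2$, and the set of agents is $[n]=\{1,\dots,n\}$. Agent $i$'s value $v_i(X)$ for a set $X$ is the integral over $X$ of a nonnegative integrable density that vanishes outside $L$.

All rectangles are closed and axis-aligned, and have positive area unless we say otherwise. For $r\ge1$, a rectangle is \emph{$r$-fat} if its longer side is at most $r$ times its shorter side. Two rectangles \emph{overlap} if their intersection has positive area, and a \emph{packing} is a finite set of pairwise non-overlapping rectangles. Given $s\ge0$, a packing is \emph{$s$-separated} if any two of its members are at distance at least $s$. Distances are always in the $\ell_\infty$ norm.

The \emph{usable} pieces are either all rectangles in $L$ or all $r$-fat rectangles in $L$. An \emph{allocation} gives one usable piece to each agent so that the pieces form an $s$-separated packing.

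\begin{definition}
The \emph{$1$-out-of-$k$ maximin share} of agent $i$ is
\[
\mms_i^k=\max_{\mathcal P}\ \min_{P\in\mathcal P}v_i(P),
\]
where $\mathcal P$ ranges over the $s$-separated packings of $k$ usable pieces. A maximizer is called a \emph{maximin partition} of agent $i$.
\end{definition}

Whenever we refer to $\mms_i^k$, we assume that some such packing exists; the maximum is then attained by compactness. Note that $\mms_i^k$ is non-increasing in $k$.

Let $\nrect(n)$ be the smallest $k$ such that, whenever the land is a rectangle and all rectangles are usable, some allocation gives each of the $n$ agents her $1$-out-of-$k$ maximin share. Define $\nfat(r,n)$ in the same way for $r$-fat pieces and arbitrary land. Neither problem is a special case of the other, since the shape restriction affects the benchmark as well as the allocation.

Finally, the \emph{rainbow-independent-set number} $\risn(r,n)$ is the smallest $k$ such that from any $n$ packings, each of $k$ $r$-fat rectangles, one can choose one rectangle per packing with no two chosen rectangles overlapping. Extending rectangles by $s/2$ on every side preserves $r$-fatness, and rectangles are $s$-separated exactly when their extensions do not overlap. Applying this to the agents' maximin partitions gives, as Elkind et al.\ observed,
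\begin{equation}\label{eq:wrap}
\nfat(r,n)\le\risn(r,n).
\end{equation}

\section{Impossibility Results}
\label{sec:impossibility}

We start with fat rectangles. In our instance, each of the first $n-1$ agents cannot avoid spoiling two of the last agent's plots.

\begin{theorem}\label{thm:lower-fat}
For all $r\ge1$ and $n\ge2$, we have $\nfat(r,n)\ge 2n-1$. This holds even if the land is a rectangle.
\end{theorem}

\begin{proof}
Let $k=2n-2$, $s=1$, and $h=2k$. The land is a rectangle of height $h$, consisting of a row of $k$ \emph{blocks} of width $rh$ with a \emph{gap} of width $1$ between consecutive blocks. Agent $n$ has density $1$ on the blocks. For $j\in[n-1]$, agent $j$ has density $1$ on the gap between blocks $2j-1$ and $2j$. The densities are $0$ elsewhere. The blocks show that $\mms_n^k\ge rh^2$. Each gap contains $k$ separated unit squares, so $\mms_j^k>0$ for $j<n$.

Suppose that some allocation gives every agent her share. Agent $n$'s piece has height at most $h$ and hence, being $r$-fat, width at most $rh$. Since its value is at least $rh^2$, it has exactly these dimensions and overlaps no gap. Thus it is block $2j-1$ or block $2j$ for some $j\in[n-1]$. But agent $j$'s piece contains an interior point of the gap between these blocks, and this point is at distance less than $1$ from both. This contradicts separation.
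\end{proof}

With arbitrary rectangles, agent $n$ could escape by taking a long flat piece, so we need a different obstruction. It is based on the cyclic configuration of \citet{KKK21}.

\begin{lemma}\label{lem:pinwheel}
Let $\delta=1/(4n)$. There are $n$ sets of four points each such that
\begin{itemize}
\item[(a)] points in the same set are at distance at least $1$;
\item[(b)] among any four points taken from four different sets, some two are at distance at most $1-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The $i$-th set consists of points $p_{i,a}$ for $a\in\mathbb Z_4$. Here $p_{i,0}=(i\delta-\frac12,\,i\delta+\frac12)$, and $p_{i,a+1}$ is the image of $p_{i,a}$ under the rotation $(x,y)\mapsto(y,-x)$. The distance between $p_{i,a}$ and $p_{j,a+1}$ is
\[
\max\{1+(j-i)\delta,\ (i+j)\delta\}=1+(j-i)\delta,
\]
and the distance between $p_{i,a}$ and $p_{i,a+2}$ is $1+2i\delta$. This gives (a).

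For (b), two points with the same second index are at distance at most $1/4$. If all second indices differ, the points are $p_{i_a,a}$ for $a\in\mathbb Z_4$, with distinct $i_a$. Then $i_{a+1}<i_a$ for some $a$, and the corresponding two points are at distance at most $1-\delta$.
\end{proof}

\begin{theorem}\label{thm:lower-rect}
For all $n\ge2$, we have $\nrect(n)\ge\lfloor(4n-1)/3\rfloor$.
\end{theorem}

\begin{proof}
Write $n-1=3g+h$ with $h\in\{0,1,2\}$, and let $k=4g+h=\lfloor(4n-1)/3\rfloor-1$. In a large rectangular land, place $g$ translates of the configuration of Lemma~\ref{lem:pinwheel} and $h$ single points, all far from one another. Agent $i$'s points are those of the $i$-th set in each translate, together with the $h$ single points. She has density $1$ on the squares of side $\delta/4$ centered at her $k$ points, and density $0$ elsewhere. Let $s=1-\delta/2$. By (a), her squares are $s$-separated, so $\mms_i^k>0$.

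Suppose that some allocation gives every agent positive value. Assign each agent to one of her squares that her piece meets. If the centers of two assigned squares are at distance at most $1-\delta$, then the two pieces are at distance at most $1-3\delta/4<s$. Hence at most one agent is assigned to each single point and, by (b), at most three to each translate. This accounts for only $3g+h=n-1$ agents, a contradiction.
\end{proof}

\begin{remark}
Some assumption on the land is needed when all rectangles are usable. Let the land be a grid of $k$ thin horizontal bars and $k$ thin vertical bars, with parallel bars $s$-separated. Let Alice value the horizontal bars uniformly and Bob the vertical ones. Every rectangle in the land lies within one bar. To obtain their $1$-out-of-$k$ shares, Alice therefore needs a whole horizontal bar and Bob a whole vertical bar, and these cross.
\end{remark}

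\section{Ordinal Approximation}
\label{sec:approx}

We now prove the two upper bounds. The two subsections can be read independently.

\subsection{Squares and fat rectangles}

By \eqref{eq:wrap}, it is enough to bound $\risn(r,n)$. We think of each packing as belonging to an agent, and we serve the agents in small batches. The aim is that the waiting agents lose, on average, about two rectangles per agent served.

Say that a rectangle $Q$ is \emph{left of} a rectangle $R$ if the right side of $Q$ has $x$-coordinate at most that of the left side of $R$. Define \emph{below} and \emph{above} similarly. Our first lemma is known from the theory of sequence pairs \citep{MFNK96}; we include a short proof.

\begin{lemma}\label{lem:order}
Every packing can be ordered so that each rectangle is left of or below each later one. By reflection, the same holds with `above' in place of `below'.
\end{lemma}

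\begin{proof}
For distinct $Q$ and $R$, write $Q\to R$ if $\mathrm{left}(Q)<\mathrm{right}(R)$ and $\mathrm{bottom}(Q)<\mathrm{top}(R)$, that is, if $R$ may not precede $Q$. It suffices to show that this digraph is acyclic. A cycle of length two would be an overlapping pair. Suppose that there is a longer cycle, and take a shortest one. Let $Q$ be its member with the smallest right side, and let $P\to Q\to R$ be the adjacent arcs of the cycle.

We have $\mathrm{left}(P)<\mathrm{right}(Q)\le\mathrm{right}(R)$. By minimality there is no arc $P\to R$, so $\mathrm{bottom}(P)\ge\mathrm{top}(R)>\mathrm{bottom}(Q)$. Hence $\mathrm{bottom}(Q)<\mathrm{top}(P)$. Also $\mathrm{left}(Q)<\mathrm{right}(Q)\le\mathrm{right}(P)$. Thus $Q\to P$, which gives a cycle of length two.
\end{proof}

The next lemma lets us serve a batch in a region where very many agents have rectangles. It does not require fatness.

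\begin{lemma}\label{lem:half}
For every integer $t\ge1$ there is an integer $N(t)$ with the following property. From any $N(t)$ packings of $t$ rectangles each, one can choose at least $t/2$ pairwise non-overlapping rectangles, all from different packings.
\end{lemma}

\begin{proof}
Label the rectangles of each packing $1,\dots,t$, so that a packing is described by $4t$ coordinates. Apply the pigeonhole principle, and then apply the Erd\H{o}s--Szekeres theorem on monotone subsequences $4t$ times. If $N(t)$ is large enough, we obtain packings $\mathcal P_1,\dots,\mathcal P_t$ such that
\begin{itemize}
\item each comparison between two coordinates has the same outcome ($<$, $=$, or $>$) in all of them;
\item each coordinate is a monotone function of the index of the packing.
\end{itemize}
In particular, the relations `left of', `below', and `above' between labels do not depend on the packing. Let $S$ be the set of labels whose left side is a non-decreasing function. Reversing the sequence of packings if necessary, we may assume that $|S|\ge t/2$.

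List the distinct $y$-coordinates as functions $u_1<u_2<\cdots$ on $[t]$. Call such a function \emph{rising} if it is non-decreasing, and \emph{falling} otherwise. Split the list into maximal \emph{runs} of functions of the same kind, numbered from the bottom. If $u_\ell$ is rising and $u_{\ell+1}$ is falling, then $\max u_\ell=u_\ell(t)<u_{\ell+1}(t)=\min u_{\ell+1}$. In the opposite case the same holds with $1$ in place of $t$. Therefore
\begin{equation}\label{eq:runs}
\text{all values taken in one run are smaller than all values taken in a later run.}
\end{equation}

For $a\in S$, let $I_a$ be the interval of run numbers from the run of its bottom side to the run of its top side. Let $S_q=\{a\in S: q\in I_a\}$. Using Lemma~\ref{lem:order}, order $S_q$ according to `left of or below' if run $q$ is rising, and according to `left of or above' if it is falling.

These orders have a common extension to $S$. Indeed, of two labels in $S_q\cap S_{q+1}$ neither is below the other, so the orders on $S_q$ and $S_{q+1}$ both put the left one first. Since each $I_a$ is an interval, $(S_1\cup\dots\cup S_q)\cap S_{q+1}=S_q\cap S_{q+1}$. Two linear orders that agree on their common elements can be merged, so we can add the sets $S_q$ one at a time.

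For each $i$, take the $i$-th label of $S$ in the resulting order, and choose the rectangle of $\mathcal P_i$ with that label. Consider two chosen rectangles, with label $a$ from $\mathcal P_i$ and label $b$ from $\mathcal P_j$, where $i<j$. If $I_a\cap I_b=\emptyset$, they do not overlap by \eqref{eq:runs}. Otherwise $a$ precedes $b$ in some $S_q$, and one of three cases occurs.

\emph{Case 1}: $a$ is left of $b$. Since $b\in S$, we have $\mathrm{right}_a(i)\le\mathrm{left}_b(i)\le\mathrm{left}_b(j)$.

\emph{Case 2}: Run $q$ is rising and $a$ is below $b$. As $q\in I_a\cap I_b$, the bottom side of $b$ belongs to run $q$. Hence $\mathrm{top}_a(i)\le\mathrm{bottom}_b(i)\le\mathrm{bottom}_b(j)$.

\emph{Case 3}: Run $q$ is falling and $a$ is above $b$. Now the top side of $b$ belongs to run $q$. Hence $\mathrm{top}_b(j)\le\mathrm{top}_b(i)\le\mathrm{bottom}_a(i)$.

In each case the two rectangles do not overlap.
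\end{proof}

In a region where one agent has far more rectangles than the others, we will serve her alone. The following count shows that this too costs about two rectangles.

\begin{lemma}\label{lem:pairs}
If $\mathcal A$ and $\mathcal B$ are packings of $r$-fat rectangles, then at most $2|\mathcal A|+(9r^3+4)|\mathcal B|$ pairs $(Q,R)\in\mathcal A\times\mathcal B$ overlap.
\end{lemma}

\begin{proof}
Fix $R\in\mathcal B$, with shorter side $w$. First consider the rectangles $Q\in\mathcal A$ that overlap $R$ and have a side of length at least $w$. Each of them contains a square of side $w/r$ that meets $R$. These squares do not overlap, and they lie within distance $w$ of $R$, in a region of area at most $(rw+2w)\cdot3w\le9rw^2$. So there are at most $9r^3$ of them.

In every other overlapping pair, both sides of $Q$ are shorter than both sides of $R$. On each axis, the projection of $R$ then contains an endpoint of the projection of $Q$. If on some axis it contains both endpoints, then $Q\cap R$ contains two corners of $Q$. Otherwise, on each axis the projection of $Q$ contains an endpoint of the projection of $R$, so $Q\cap R$ contains a corner of $R$. Two non-overlapping subrectangles of a rectangle cannot contain the same corner of it. Hence there are at most $2|\mathcal A|$ pairs of the former kind and at most $4|\mathcal B|$ of the latter.
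\end{proof}

\begin{definition}
Suppose that each agent $i$ in a finite set $W$ has a packing $\mathcal F_i$. A \emph{move} consists of a non-empty set $J\subseteq W$ and pairwise non-overlapping rectangles $Q_j\in\mathcal F_j$ for $j\in J$. The \emph{loss} $d_i$ of an agent $i\in W\setminus J$ is the number of rectangles in $\mathcal F_i$ that overlap some $Q_j$. For $j\in J$ we set $d_j=0$.
\end{definition}

\begin{lemma}\label{lem:move}
For all $r\ge1$ and $\eps>0$ there is an integer $K$ with the following property. Suppose that each agent $i\in W$ has a packing of at least $K$ $r$-fat rectangles and a weight $p_i\ge0$, where $\sum_{i\in W}p_i=1$. Then there is a move in which every loss is at most $K$ and
\begin{itemize}
\item[(a)] $\sum_{i\in W}p_id_i\le(2+\eps)|J|$, or
\item[(b)] $p_j\ge1/K$ for some $j\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof, the constants in $O(\cdot)$ depend only on $r$. Let $M$ be an integer that is sufficiently large in terms of $r$ and $\eps$, and set
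\[
D=144M+\lceil36r^2\rceil,\qquad N=\max_{t\in[D]}N(t),\qquad K=DN.
\]
Take a smallest square that contains $M$ rectangles of a single agent, and call this agent Alice. Write $B_\rho=[-\rho,\rho]^2$. After translating and scaling, we may assume that the square is $B_1$.

Fix any agent and consider her rectangles that overlap $B_2$. Call one \emph{large} if it has a side longer than $1$, and \emph{small} otherwise. Each large rectangle contains a square of side $1/r$ inside $B_3$, so there are at most $36r^2$ large rectangles. Each small rectangle lies in $B_3$, and thus in one of the $144$ squares of side $3/2$ with lower-left corner in $\{-3,-\frac52,\dots,\frac52\}^2$. These squares are smaller than $B_1$, so there are at most $144M$ small rectangles. Their total area is at most $36$, so by fatness the squared lengths of their longer sides sum to at most $36r$. By the Cauchy--Schwarz inequality, the longer sides themselves sum to at most $72\sqrt{rM}$.

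For $\rho\in[1,2]$, let $c_i$ be the number of agent $i$'s rectangles contained in $B_\rho$, and let $e_i$ be the number of her other rectangles that overlap $B_\rho$. We have shown that $c_i+e_i\le D$. If $\rho$ is uniformly random, a small rectangle is counted in $e_i$ with probability at most the length of its longer side, because the $\ell_\infty$ norm varies by at most this much on the rectangle. So the expectation of each $e_i$ is $O(\sqrt M)$, and we can fix $\rho$ such that $\sum_ip_ie_i=O(\sqrt M)$. Let $c=\sum_ip_ic_i$.

Our move will use only rectangles contained in $B_\rho$. This ensures that $d_i\le c_i+e_i\le K$ for all $i$.

\emph{Case 1}: $c\le M^{2/3}$. Serve only Alice, with a uniformly random one of her $M$ rectangles in $B_1$. By Lemma~\ref{lem:pairs}, the expectation of $d_i$ is at most $2+O((c_i+e_i)/M)$. Hence some choice has $\sum_ip_id_i\le2+O(M^{-1/3})$, which gives (a) for large $M$.

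\emph{Case 2}: $c>M^{2/3}$. Let $t=\lfloor c\rfloor\in[D]$ and $T=\{i\in W:c_i\ge t\}$. Since
\[
t\le c\le(t-1)+D\sum_{i\in T}p_i,
\]
the total weight of $T$ is at least $1/D$. If $|T|<N$, then some $j\in T$ has $p_j\ge1/K$. Serving her with any of her rectangles in $B_\rho$ gives (b). If $|T|\ge N$, then Lemma~\ref{lem:half} provides a move inside $B_\rho$ with $|J|\ge t/2$. Since $t\ge\lfloor M^{2/3}\rfloor$, for large $M$ this move satisfies
\[
\sum_ip_id_i\le t+1+O(\sqrt M)\le(1+\eps/2)\,t\le(2+\eps)|J|,
\]
which gives (a).
\end{proof}

It remains to turn a bound on the average loss into a bound for every agent. We do so by giving more weight to the agents who have lost more.

\begin{theorem}\label{thm:fat}
For every fixed $r\ge1$, as $n\to\infty$,
\[
2n-1\le\nfat(r,n)\le\risn(r,n)\le(2+o(1))\,n.
\]
\end{theorem}

\begin{proof}
The first two inequalities are Theorem~\ref{thm:lower-fat} and \eqref{eq:wrap}. For the third, fix $\eps\in(0,1]$, take $K$ from Lemma~\ref{lem:move}, and put $\lambda=\eps/K^2$ and $\gamma=(1+\eps)(2+\eps)$. We show that packings of size
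\[
k\ge\gamma n+\lambda^{-1}\ln n+K
\]
suffice. Since $\eps$ is arbitrary, this proves the theorem.

We perform moves repeatedly. After each move the served agents leave, and the waiting agents discard all their rectangles that overlap a chosen one. Let $W$ be the set of waiting agents, $m$ the number of served agents, and $\ell_i$ the number of rectangles that agent $i$ has discarded. We maintain the invariant
\[
\Phi:=\sum_{i\in W}e^{\lambda(\ell_i-\gamma m)}\le n,
\]
which holds initially. It implies $\ell_i\le\gamma n+\lambda^{-1}\ln n$, so every waiting agent still has at least $K$ rectangles. As long as $W\ne\emptyset$, we can therefore apply Lemma~\ref{lem:move} with $p_i=e^{\lambda(\ell_i-\gamma m)}/\Phi$. The resulting move multiplies $\Phi$ by
\begin{equation}\label{eq:factor}
e^{-\lambda\gamma|J|}\sum_{i\in W\setminus J}p_ie^{\lambda d_i}.
\end{equation}

Note that $\lambda d_i\le\eps/K$, and that $e^x\le1+(1+\eps)x$ for $x\in[0,\eps]$. If (a) holds, the sum in \eqref{eq:factor} is thus at most $1+\lambda\gamma|J|\le e^{\lambda\gamma|J|}$. If (b) holds, the sum is at most $(1-1/K)e^{1/K}\le1$. In both cases $\Phi$ does not increase. The process therefore continues until all agents are served, and the chosen rectangles do not overlap.
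\end{proof}

\subsection{Arbitrary rectangles}

Now let the land be a rectangle, and let all rectangles be usable. Every rectangle in one agent's maximin partition may cross every rectangle in another's, so we can no longer just select pieces from these partitions. We use the partitions only in the analysis.

For points $c$ and $z$, write $c\le z$ if this holds in both coordinates, and let $[c,z]=\{p:c\le p\le z\}$. This rectangle may be empty or degenerate. We place the land as $L=[(0,0),u]$. A finite set $C$ of points, called \emph{corners}, defines the \emph{free region}
\[
F(C)=\{p\in\mathbb R^2:p\ge c\text{ for some }c\in C\}.
\]

The \emph{sweep} takes as input a target $\tau_i>0$ for each agent and a compact set $Z\subseteq L$ of permitted upper-right vertices. In this section $Z=L$; a finite $Z$ will be used in Section~\ref{sec:computing}. Initially $C=\{(0,0)\}$ and all agents are waiting. Each round has two steps.
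\begin{enumerate}
\item Among all waiting agents $j$, corners $c\in C$, and points $z=(x,y)\in Z$ with $v_j([c,z])\ge\tau_j$, choose a triple that minimizes $x+y$, and give $[c,z]$ to agent $j$. If there is no such triple, stop.
\item Let $C'$ be the set of corners in the open quadrant $H=(-\infty,x+s)\times(-\infty,y+s)$. Let $x_0$ be the smallest $x$-coordinate and $y_0$ the smallest $y$-coordinate occurring in $C'$. Replace the corners in $C'$ by the two corners $(x_0,y+s)$ and $(x+s,y_0)$.
\end{enumerate}

The minimum in Step~1 exists by continuity and compactness. The allocated rectangle lies in $L\cap F(C)$ and has positive area, so $c\in C'$. Step~2 changes the free region from $F(C)$ to $F(C)\setminus H$. All later pieces thus avoid $H$, and so the allocated pieces are $s$-separated.

The danger is that the long strips above and to the right of an allocated piece may be very valuable to a waiting agent. However, apart from a small square around $z$, these strips are covered by rectangles whose upper-right vertices lie on the same diagonal as $z$; see Figure~\ref{fig:sweep}. Had such a rectangle been too valuable, the sweep would have made a different choice in Step~1.

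\begin{figure}
\centering
\begin{tikzpicture}[scale=0.65]
\fill[gray!30] (0,0)--(8,0)--(8,1)--(1,1)--(1,6.2)--(0,6.2)--cycle;
\fill[green!40] (1,1) rectangle (5,4);
\draw[thick] (1,1) rectangle (6,5);
\draw (4,3) rectangle (6,5);
\draw (5,3)--(5,5);
\draw (4,4)--(6,4);
\draw[dashed] (2.9,6.1)--(7.5,1.5);
\fill (1,1) circle (0.09) node[below left] {$c$};
\fill (5,4) circle (0.09) node[above right] {$z$};
\fill (4,5) circle (0.09) node[above right] {$z_1$};
\fill (6,3) circle (0.09) node[above right] {$z_2$};
\end{tikzpicture}
\caption{A round with $|C'|=1$. The green piece is allocated, and the thick rectangle leaves the free region. The latter is covered by $[c,z_1]$, $[c,z_2]$, and four squares of side $s$.}
\label{fig:sweep}
\end{figure}

\begin{lemma}\label{lem:sweep}
Let $k\ge7n-6$, and let $i$ be an agent with $\mms_i^k>0$. Suppose that the following condition holds.
\begin{itemize}
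\item[$(*)$] For all points $c\ge(0,0)$ and $z$ with $v_i([c,z])\ge\mms_i^k$, there is a point $z'\in Z$ with $z'\le z$ and $v_i([c,z'])\ge\tau_i$.
\end{itemize}
Then the sweep serves agent $i$, whatever the targets of the other agents are.
\end{lemma}

\begin{proof}
Let $\{P_1,\dots,P_k\}$ be a maximin partition of agent $i$, and define the measure
\[
\mu(X)=\sum_{\ell=1}^k\frac{v_i(X\cap P_\ell)}{v_i(P_\ell)}.
\]
Then $\mu(L)=k$, and $v_i(X)\ge\mu(X)\cdot\mms_i^k$ for every measurable $X$. The interior of a square of side $s$ meets at most one $P_\ell$, so such a square has measure at most $1$.

Suppose that agent $i$ is never served, so that there are at most $n-1$ rounds. We show that each round decreases the quantity
\[
\Psi=\mu(F(C))-|C|
\]
by at most $7$.

Consider a round in which the point $z=(x,y)$ is chosen. If $c\in C$ and the coordinates of a point $w$ sum to less than $x+y$, then $\mu([c,w])<1$. Otherwise $(*)$ would give agent $i$ a better triple in Step~1. By continuity, the points $z_1=(x-s,y+s)$ and $z_2=(x+s,y-s)$ satisfy
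\begin{equation}\label{eq:diagonal}
\mu([c,z_1])\le1\quad\text{and}\quad\mu([c,z_2])\le1\qquad\text{for all }c\in C.
\end{equation}

Let $d=|C'|$. Call a corner in $C'$ \emph{far} if its $x$-coordinate is at most $x-s$, and \emph{near} otherwise. We claim that the removed region $F(C)\cap H$ is covered by
\begin{itemize}
\item the rectangles $[c,z_1]$ for the far corners $c$, and $[c,z_2]$ for the near corners $c$;
\item the rectangle $[c^*,z_2]$, where $c^*$ is a lowest far corner, if a far corner exists;
\item the square of side $2s$ centered at $z$.
\end{itemize}
To see this, take $p=(x',y')\in F(C)\cap H$ and a corner $c\le p$; note that $c\in C'$.

\emph{Case 1}: $x'\le x-s$. Then $c$ is far and $p\in[c,z_1]$.

\emph{Case 2}: $x'>x-s$ and $y'\le y-s$. If $c$ is near, then $p$ is covered by $[c,z_2]$. If $c$ is far, then $c^*\le p$, so $p\in[c^*,z_2]$.

\emph{Case 3}: $x'>x-s$ and $y'>y-s$. Then $p$ lies in the square.

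The square has measure at most $4$, and by \eqref{eq:diagonal} each of the at most $d+1$ rectangles has measure at most $1$. Hence $\mu(F(C))$ decreases by at most $d+5$. Since $d$ corners are removed and at most two are added, $\Psi$ decreases by at most $(d+5)+(2-d)=7$.

Initially $\Psi=k-1\ge7(n-1)$, so $\Psi\ge0$ when the sweep stops. At that time $C$ is non-empty, and the rectangles $[c,u]$ with $c\in C$ cover $F(C)\cap L$. One of them therefore has measure at least $1$, and hence value at least $\mms_i^k$. By $(*)$, agent $i$ has a valid triple in Step~1, contradicting the fact that the sweep has stopped.
\end{proof}

Our main theorem follows at once.

\begin{theorem}\label{thm:rect}
Suppose that the land is a rectangle and all rectangles are usable. For any $n$ agents and any $s\ge0$, there is an allocation in which each agent $i$ receives value at least $\mms_i^{7n-6}$. Consequently, for $n\ge2$,
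\[
\left\lfloor\frac{4n-1}{3}\right\rfloor\le\nrect(n)\le7n-6.
\]
\end{theorem}

\begin{proof}
Let $k=7n-6$. An agent with $\mms_i^k=0$ is satisfied by any piece, so we may replace her valuation by area, which makes her share positive. Run the sweep with $Z=L$ and $\tau_i=\mms_i^k$. Condition $(*)$ holds for every agent, with $z'$ the coordinatewise minimum of $z$ and $u$. By Lemma~\ref{lem:sweep}, all agents are served. The lower bound is Theorem~\ref{thm:lower-rect}.
\end{proof}

\section{Computing Maximin Allocations}
\label{sec:computing}

We keep the setting of Theorem~\ref{thm:rect} and use the query model of \citet{ESS23}. An algorithm may ask an agent to evaluate a rectangle, or to cut off a part of a given value from a rectangle by a horizontal or vertical line. Queries and arithmetic operations take unit time.

For constant $n$, Elkind et al.\ compute an allocation worth $\mms_i^m-\eps$ to each agent, where $m$ is of order $n2^n$, in time polynomial in $\log(1/\eps)$. The sweep gives a linear guarantee in time polynomial in $n$, at the price of a polynomial dependence on $1/\eps$.

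\begin{theorem}\label{thm:algorithm}
Suppose that $v_i(L)=1$ for all $i$, and let $\eps\in(0,1)$. In time polynomial in $n$ and $1/\eps$, one can assign $s$-separated rectangles so that each agent $i$ receives value at least $\mms_i^{7n-6}-\eps$. (An agent for whom this quantity is negative may receive no piece.)
\end{theorem}

\begin{proof}
Let $k=7n-6$. Ask each agent to cut $L$ into $\lceil4/\eps\rceil$ vertical strips of value at most $\eps/4$, and likewise into horizontal strips. Let $Z$ consist of the $O(n^2/\eps^2)$ vertices of the grid formed by all these cuts and the sides of $L$. Rounding the upper-right vertex of a rectangle down to $Z$ costs each agent at most $\eps/2$. Hence $(*)$ holds for agent $i$ whenever $\tau_i\le\mms_i^k-\eps/2$.

Start with $\tau_i=1$ for all $i$ and run the sweep. If some agent is not served, lower her target by $\eps/2$, remove her if it is no longer positive, and run the sweep again from the beginning. By Lemma~\ref{lem:sweep}, a target is lowered only when it exceeds $\mms_i^k-\eps/2$. So $\tau_i>\mms_i^k-\eps$ holds throughout, including for removed agents.

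After $O(n/\eps)$ runs, all remaining agents are served. Each run has at most $n$ rounds, and in each round we examine at most $n(n+1)|Z|$ triples.
\end{proof}

\section{Conclusion and Future Work}

We have shown that, in the ordinal sense, separation costs only a constant factor when the plots are arbitrary rectangles, and that a factor greater than $1$ is unavoidable. For squares and fat rectangles the factor is asymptotically $2$. For arbitrary rectangles its value remains unknown.

\begin{open}
Does $\nrect(n)/n$ converge, and if so, where in $[4/3,7]$ is its limit?
\end{open}

Our argument for fat rectangles says little about lower-order terms. For squares, the lower bound $2n-1$ is tight when $n=2$ \citep{ESS23} and is asymptotically tight by Theorem~\ref{thm:fat}, so it may be exact.

\begin{open}
Is $\risn(1,n)=2n-1$ for every $n$?
\end{open}

\end{document}
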